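\documentclass[10pt,final,journal]{IEEEtran}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\wt}{\ensuremath{\mathrm{wt}}}
\newcommand{\F}{\ensuremath{\mathbb{F}}}

\begin{document}

\title{On Optimal Binary One-Error-Correcting Codes
That Can Hardly Be Lengthened}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Krotov, \"Osterg{\aa}rd, and Pottonen
[\emph{IEEE Trans.\ Inf.\ Theory} {\bf 57} (2011), 6771--6779]
showed that some optimal binary one-error-correcting codes of lengths
$2^m-4$ and $2^m-3$ are not shortened perfect codes. The extent to
which lengthening can fail is here determined asymptotically. One
additional coordinate allows a shortened perfect code to be doubled in
size. For both lengths, it is proved that there are optimal codes for
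which it allows an increase only by a factor of $1+o(1)$ as
$m\to\infty$. The conflict graphs of these codes have unbounded
chromatic number. When the codes are lengthened to length $2^m-1$, they
reach at most $5/8+o(1)$ and $1/2+o(1)$, respectively, of the size of a
perfect code, and both constants are best possible. The proofs do not
rely on computer results.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{binary} $(n,M,d)$ \emph{code} is a set of $M$ words
in $\F_2^n$, any two of which have (Hamming) distance at least $d$.
Codes with $d=3$ are \emph{one-error-correcting}. We write
$\wt({\bf x})$ for the number of $1$s in a word ${\bf x}$ and $A(n,d)$
for the largest possible $M$, and we call a code of that size
\emph{optimal}. All codes in this work are binary.

A code $C'\subseteq\F_2^{n+\ell}$ consists of the \emph{layers}
\[
C'_{\bf a}=\{{\bf x}\in\F_2^n:{\bf x}{\bf a}\in C'\},
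\quad {\bf a}\in\F_2^\ell .
\]
If $C'_{\bf 0}=C$, then $C$ arises from $C'$ by \emph{shortening}, and
$C'$ is a \emph{lengthening} of $C$. For a one-error-correcting code
$C$ of length $n$, let $L_\ell(C)$ be the largest size of a
one-error-correcting lengthening of $C$ to length $n+\ell$.

By a theorem of Best and Brouwer \cite{BB77},
\begin{equation}
\label{eq:bb}
A(2^m-1-i,3)=2^{2^m-m-1-i},\quad 0\le i\le 3 .
\end{equation}
The optimal codes with $i=0$ are the \emph{perfect} codes, and
shortening them gives optimal codes with $i=1,2,3$. Etzion and Vardy
\cite{EV98} asked whether all codes attaining (\ref{eq:bb}) arise in
this way, that is, whether they all satisfy $L_i(C)=2^i|C|$. Blackmore
\cite{B99} proved that they do for $i=1$. \"Osterg{\aa}rd and Pottonen
\cite{OP11} found counterexamples with $m=4$ by computer, and from these
Krotov, \"Osterg{\aa}rd, and Pottonen \cite{KOP11} obtained optimal
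codes with
\begin{equation}
\label{eq:old}
L_i(C)<2^i|C|
\end{equation}
for $i=2,3$ and all $m\ge4$. Regularity properties of codes with these
parameters are established in \cite{K10,K12}, and a quaternary analogue
of (\ref{eq:old}) in \cite{SWK22}. To our knowledge, (\ref{eq:old}) has
remained the strongest published result of its kind for general $m$.

The aim of the current work is to replace (\ref{eq:old}) by an
asymptotically exact result. We prove that for $i=2,3$ and
$1\le\ell\le i$,
\begin{equation}
\label{eq:new}
\lim_{m\to\infty}\ \min_C\frac{L_\ell(C)}{|C|}=2^\ell-\ell ,
\end{equation}
where $C$ runs through the codes attaining (\ref{eq:bb}). For a
shortened perfect code the ratio is $2^\ell$. The case $\ell=1$ says
that there are optimal codes to which a new coordinate can add only a
vanishing proportion of codewords.

In Section~\ref{sect:conflict}, the problem is reduced to one about
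independent sets in conflict graphs. A family of optimal codes is
constructed in Section~\ref{sect:constr}, and the conflict graph of a
random member of the family is analyzed in Section~\ref{sect:prop}.
Finally, (\ref{eq:new}) is proved, with an error term, in
Section~\ref{sect:lengthen}.

From now on, $i\in\{2,3\}$, $m\ge4$, $n=2^m-1-i$, and $M=2^{n-m}$.
All implied constants are absolute.

\section{Properties of Conflict Graphs}
\label{sect:conflict}

A \emph{hole} of an $(n,M,3)$ code $C$ is a word at distance at least
$2$ from every codeword. There are $2^n-(n+1)M=iM$ holes. They are the
vertices of the \emph{conflict graph} of $C$ \cite{KOP11}, in which two
holes are adjacent if their distance is $1$ or $2$. We denote the
largest size of an independent set in this graph by $\alpha(C)$.

\begin{theorem}
\label{thm:layers}
For every\/ $(n,M,3)$ code\/ $C$ and\/ $1\le\ell\le i$,
\[
-\frac{3M}{2^m}\le L_\ell(C)-(2^\ell-\ell)M\le\ell\,\alpha(C).
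\]
\end{theorem}

\begin{IEEEproof}
In a one-error-correcting lengthening $C'$ of $C$, the $\ell$ layers
$C'_{\bf a}$ with $\wt({\bf a})=1$ are independent sets of holes. Each
of the other $2^\ell-\ell$ layers has at most $M$ words by
(\ref{eq:bb}). This gives the upper bound.

For the lower bound, take an $(n+\ell,2^\ell M,3)$ code $C'$. By
(\ref{eq:bb}), such a code exists and all its layers have size $M$.
After a random translation in the first $n$ coordinates, a layer has on
average $M^2/2^n=M/2^m$ words in common with $C$. We may thus assume
that the layers with $\wt({\bf a})=2$, of which there are at most
three, contain altogether at most $3M/2^m$ words of $C$. Delete those
words, delete the layers with $\wt({\bf a})=1$, and replace
$C'_{\bf 0}$ by $C$. The result is a one-error-correcting lengthening
of the required size.
\end{IEEEproof}

It is convenient to work with an $(n+1,M,4)$ code $\widehat C$ whose
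codewords all have odd weight. By a hole of $\widehat C$ we mean an
even-weight word with no codeword at distance $1$, and two such holes
are adjacent if their distance is $2$. Deleting the last coordinate
maps $\widehat C$ to an $(n,M,3)$ code $C$, and it maps this graph
isomorphically onto the conflict graph of $C$.

\section{Construction of Optimal Codes}
\label{sect:constr}

We first explain how the construction is related to earlier ones.

\subsection{Earlier Constructions}

The codes in \cite{KOP11} come from a variant of the product
construction of Phelps \cite{P84}. The coordinates are divided into
blocks, and the obstruction to lengthening lies in one short block of
length $12$ or $13$, which carries a fixed partition into codes. The
resulting codes of length $2^m-4$ can be lengthened to optimal codes of
length $2^m-3$. Codes without that property are found in \cite{KOP11}
only for $m=4$, through the classification.

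We also use blocks, one of which is short. However, the partition on
the short block will depend on the contents of the other blocks, and
the obstruction will lie in those other blocks. Krotov
\cite[Section~6]{K10} proposed looking for an obstruction there, in the
form of a nonbipartite double-MDS-code over four symbols; the graphs in
Lemma~\ref{lem:ratio} play a similar role over large alphabets. Our
short block is covered by cosets of several different linear codes, an
idea that has been studied for Hamming codes in \cite{HS09,K14}.

\subsection{Matchings and Orientations}

Assume that $m\ge32$, and let $j$ be the largest integer for which
\[
t=2^j-1\quad\mbox{and}\quad w=m-j-2t^2-t
\]
satisfy $w\ge2t+3$. Then $t\ge3$ and $t=\Theta(\sqrt m)$.

Let $V=\F_2^{2t+1}$ and $N=|V|$, and fix a linear order on $V$. For
$1\le k\le t$, let $f_k:V\to\F_2^{2t}$ be a map that takes every value
exactly twice, and let $\iota_kv$ be the other element with the same
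image as $v$. The pairs $\{v,\iota_kv\}$ form a perfect matching, whose
edges are said to have \emph{color} $k$. The union of the $t$ matchings
is a multigraph $G$ on $V$. For $v\ne v'$, let $K(v,v')$ be the set of
colors of the edges between $v$ and $v'$.

An \emph{orientation} is a map $\omega:V\to\F_2^t$ with
\[
\omega(v)_k+\omega(\iota_kv)_k=1\quad\mbox{for all $v$ and $k$.}
\]
Adding a constant vector to an orientation gives an orientation. Let
$o$ be the orientation with $o(v)_k=1$ exactly when $v<\iota_kv$.

We next define maps $q_1,\ldots,q_i:V\to\F_2^t$. Divide the colors into
$K'=\{1,\ldots,(t-1)/2\}$ and its complement $K''$. For $i=2$, let
$q_1(v)={\bf 0}$ and $q_2(v)={\bf 1}$. For $i=3$, let $q_h(v)_k$ be
given by
\[
\begin{array}{c|ccc}
 & h=1 & h=2 & h=3\\ \hline
k\in K' & 0 & 1 & o(v)_k\\
k\in K'' & 0 & o(v)_k+1 & 1
\end{array}
\]
In both cases, put $K_1=K_2=K'$ and $K_3=K''$. Then $|K_h|\ge t/3$,
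and the following hold.
\begin{itemize}
\item[(Q1)] For $k\in K_h$, the bit $q_h(v)_k$ is a constant. For every
$k$, it is determined by $v$ and $f_k$.
\item[(Q2)] For $v\ne v'$, the lists $(q_h(v))_h$ and
$(q_h(v')+{\bf 1})_h$ agree up to order when restricted to $K(v,v')$.
\end{itemize}
Only (Q2) for $i=3$ needs checking. By symmetry we may take $v>v'$, so
that $o(v)$ is $0$ and $o(v')$ is $1$ throughout $K(v,v')$. Recording
the value on $K'$ and then that on $K''$, the two lists are $00,11,01$
and $11,01,00$.

In the next proof, we solve the problem with negative multiplicities
allowed and then add a uniform configuration. This device is familiar
from design theory \cite{GJ73,W73}.

\begin{lemma}
\label{lem:orient}
There is a multiset\/ $\Omega$ of\/ $2^{t+w}-i$ orientations such that,
for every\/ $v\in V$, the vectors\/ $\omega(v)$, $\omega\in\Omega$,
together with\/ $q_1(v),\ldots,q_i(v)$, contain every element of\/
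$\F_2^t$ exactly\/ $2^w$ times.
\end{lemma}

\begin{IEEEproof}
Let $\omega_h$ be the orientation with $\omega_h(v)_k=q_h(v)_k$
whenever $v<\iota_kv$. For any $v\ne v'$, the lists $(\omega_h(v'))_h$
and $(q_h(v'))_h$ agree up to order when restricted to $K(v,v')$. This
holds by definition if $v'<v$, and by (Q2) otherwise.

For $v'\in V$ and $a\in\F_2^t$, let $o[v',a]$ be the orientation that
has the value $a$ at $v'$ and agrees with $o$ on all edges not incident
with $v'$. Its value at a vertex $v\ne v'$ depends on $a$ only through
the restriction of $a$ to $K(v,v')$. With $1\le h\le i$ and $v'\in V$,
form the multisets
\begin{align*}
\mathcal A&=\{\omega_h\}_h\cup\{o[v',q_h(v')]\}_{v',h},\\
\mathcal B&=\{o[v',\omega_h(v')]\}_{v',h}.
\end{align*}
Evaluate both at a vertex $v$. For each $v'\ne v$, the members indexed
by $v'$ give the same multiset of values in $\mathcal A$ as in
$\mathcal B$. The remaining members give the values $\omega_h(v)$ and
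$q_h(v)$ in $\mathcal A$, and the values $\omega_h(v)$ in $\mathcal B$.
Hence the values of $\mathcal A$ at $v$ are those of $\mathcal B$
together with $q_1(v),\ldots,q_i(v)$.

Since $|\mathcal A|=i(N+1)\le2^w$, we can add copies of $o$ to
$\mathcal A$ to get $2^w$ orientations. Take all $2^t$ translates of
each of these. The resulting multiset contains $\mathcal A$, and at
every vertex it takes every value $2^w$ times. Replacing $\mathcal A$
by $\mathcal B$ in it gives $\Omega$.
\end{IEEEproof}

\subsection{Parity Check Matrices}

Let $U=(\F_2^{2t})^t\times\F_2^t\times\F_2^w$ and $u=|U|=2^{m-j}$. For
$(b,a,c)\in U$ and $1\le k\le t$, define
\[
\pi_k(b,a,c)=(b_k,a_k)\in\F_2^{2t}\times\F_2 .
\]

\begin{lemma}
\label{lem:matrices}
For all\/ $v\in V$, one can choose a matrix\/ $H_v$ with\/ $u-i$
columns from\/ $U$ and elements\/ $p_1(v),\ldots,p_i(v)$ of\/ $U$ so
that
\begin{itemize}
\item[(a)] every element of\/ $U$ occurs exactly once among the columns
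of\/ $H_v$ and the elements\/ $p_h(v)$;
\item[(b)] for every word\/ ${\bf x}$, the first component of\/
$H_v{\bf x}$ does not depend on\/ $v$, and for all\/ $v$ and\/ $k$,
\[
\pi_k(H_v{\bf x}+H_{\iota_kv}{\bf x})=(0,\wt({\bf x})\bmod2);
\]
\item[(c)] the first two components of\/ $p_h(v)$ are\/ $0$ and\/
$q_h(v)$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
We index the column positions by the triples $(b,a,c)\in U$ with
$b\ne0$ and by the members of $\Omega$. In position $(b,a,c)$, the
matrix $H_v$ has the column $(b,a+o(v),c)$. In position $\omega$, it
has a column $(0,\omega(v),*)$, and we put $p_h(v)=(0,q_h(v),*)$. By
Lemma~\ref{lem:orient}, the entries $*$ can be chosen, separately for
each $v$, so that (a) holds. In every position, the first component of
the column is independent of $v$, and the second is an orientation as a
function of $v$. This gives (b).
\end{IEEEproof}

For each choice of $f_1,\ldots,f_t$, we fix one such choice of the
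$H_v$ and $p_h(v)$.

\subsection{The Codes and Their Holes}

Take arbitrary maps $\eta_1,\ldots,\eta_t:\F_2^{2t}\to\F_2$ and
$\zeta:V\to\F_2^w$. Put $f(v)=(f_k(v))_k$,
$\eta(v)=(\eta_k(f_k(v)))_k$, and
\[
g(v)=(f(v),\eta(v),\zeta(v))\in U .
\]
Note that $\pi_kg(v)=\pi_kg(\iota_kv)$.

The subspace $Z_k=V\times\ker\pi_k$ of $V\times U$ has $u$ elements. We
write a word of length $n+1=(t+1)u-i$ as
$({\bf x}_0,{\bf x}_1,\ldots,{\bf x}_t)$, where block $0$ has length
$u-i$ and the coordinates of block $k\ge1$ are indexed by $Z_k$. Let
$\sigma_k({\bf x}_k)\in Z_k$ be the sum of the indices of the $1$s in
${\bf x}_k$. Let $X$ be the space of all
${\bf x}=({\bf x}_1,\ldots,{\bf x}_t)$ in which every block has even
weight, and put
\[
\sigma({\bf x})=\sigma_1({\bf x}_1)+\cdots+\sigma_t({\bf x}_t).
\]
Each $\sigma_k$ maps the even-weight words onto $Z_k$, and
$Z_1+Z_2=V\times U$. So $\sigma:X\to V\times U$ is linear and onto.

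Let $C_0$ consist of the words $({\bf x}_0,{\bf x})$ such that
$\wt({\bf x}_0)$ is odd, ${\bf x}\in X$, and
\begin{equation}
\label{eq:code}
\sigma({\bf x})=(v,H_v{\bf x}_0+g(v))\quad\mbox{for some }v\in V.
\end{equation}
Let $E$ be the extended Hamming code with parameters $(t+1,2^{t-j},4)$.
For $\mu=(\mu_0,\ldots,\mu_t)\in E$, let $\hat\mu$ be the word with
$\mu_k$ in the first coordinate of block $k$, $0\le k\le t$, and $0$s
elsewhere. Our code is
\[
\widehat C=\bigcup_{\mu\in E}(C_0+\hat\mu).
\]
To describe its holes, we define, for ${\bf y}\in\F_2^{u-i}$ of even
weight and $1\le h\le i$,
\begin{align*}
F_{{\bf y},h}(v)&=(v,H_v{\bf y}+g(v)+p_h(v)),\\
R_{{\bf y},h}&=\{({\bf y},{\bf x}):{\bf x}\in X,\
\sigma({\bf x})\in F_{{\bf y},h}(V)\}.
\end{align*}

\begin{theorem}
\label{thm:code}
The code\/ $\widehat C$ is an\/ $(n+1,M,4)$ code with only odd-weight
codewords. The sets\/ $R_{{\bf y},h}+\hat\mu$ all have the same size
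and partition the set of its holes.
\end{theorem}

\begin{IEEEproof}
The weights are clearly odd. Call
\[
(\wt({\bf x}_0)+1,\wt({\bf x}_1),\ldots,\wt({\bf x}_t))\bmod2
\]
the \emph{signature} of a word. The words of $C_0+\hat\mu$ have
signature $\mu$, so different translates are at distance at least $4$.
It remains to exclude two words of $C_0$ at distance $2$. Such words
differ in a single block.

If this is block $0$, then they have the same $v$ in (\ref{eq:code}),
and two columns of $H_v$ coincide, contrary to
Lemma~\ref{lem:matrices}(a). If it is block $k\ge1$, then the two values
of $\sigma$ differ by a nonzero element of $Z_k$. The corresponding
elements $v,v'$ in (\ref{eq:code}) are therefore distinct, and
\[
\pi_k(H_v{\bf x}_0+g(v))=\pi_k(H_{v'}{\bf x}_0+g(v')).
\]
By Lemma~\ref{lem:matrices}(b), the first components give
$f_k(v)=f_k(v')$, so $v'=\iota_kv$. The second components then differ,
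as $\wt({\bf x}_0)$ is odd. This is a contradiction.

For fixed ${\bf x}_0$, condition (\ref{eq:code}) allows $N$ of the $Nu$
values of $\sigma$, so it has $|X|/u$ solutions. Hence
\[
|\widehat C|=2^{t-j}\cdot2^{u-i-1}\cdot2^{(u-1)t}/u=M .
\]
In the same way, $|R_{{\bf y},h}|=|X|/u$. The sets
$R_{{\bf y},h}+\hat\mu$ are pairwise disjoint, because
$p_1(v),\ldots,p_i(v)$ are distinct. Together they contain $iM$ words,
which is the number of holes.

It thus suffices to show that these words, which have even weight, are
holes. A word of $R_{{\bf y},h}+\hat\mu$ has signature
$\mu+(1,0,\ldots,0)$. A codeword at distance $1$ from it must have
signature $\mu$ and so differ from it in block $0$. By (\ref{eq:code}),
some $p_h(v)$ would then be a column of $H_v$, which is impossible.
\end{IEEEproof}

\section{Properties of the Constructed Codes}
\label{sect:prop}

Throughout this section, ${\bf y}$ and $h$ are fixed, and we write
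$F=F_{{\bf y},h}$, $R=R_{{\bf y},h}$, and $K=K_h$. We shall bound the
independent sets in $R$ by eigenvalues.

Let $P_k$ be the $N\times N$ permutation matrix of $\iota_k$. For a
tuple $\chi=(\chi_1,\ldots,\chi_t)$ of characters
$V\times U\to\{\pm1\}$, let $D_k$ be the diagonal matrix with entries
$D_k(v)=\chi_k(F(v))$, and define the symmetric matrix
\[
S_\chi=\sum_{k\in K}D_kP_kD_k .
\]

We need Hoffman's bound (see \cite{H21}): if all eigenvalues of a
regular graph of degree $\Delta>0$ are at least $-\lambda$, then an
independent set contains at most a fraction $\lambda/(\Delta+\lambda)$
of the vertices. It will be combined with the standard decomposition of
the spectrum of an abelian lift; cf.\ \cite{ACKM19}.

\begin{lemma}
\label{lem:ratio}
Let\/ $\lambda>0$. If no\/ $S_\chi$ has an eigenvalue below\/
$-\lambda$, then an independent set of holes contains at most a
fraction\/ $3\lambda/t$ of each set\/ $R+\hat\mu$.
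\end{lemma}

\begin{IEEEproof}
Translations preserve distances, so we may take $\mu=0$. For $k\in K$,
the element
\[
\delta_k(v)=F(v)+F(\iota_kv)
\]
is nonzero. It lies in $Z_k$ by Lemma~\ref{lem:matrices}(b),(c) and
(Q1), since $\wt({\bf y})$ is even.

Let $\Gamma$ be the graph whose vertices are the tuples
$z\in Z_1\times\cdots\times Z_t$ with $z_1+\cdots+z_t=F(v)$ for some,
necessarily unique, $v=v(z)$. For each $k\in K$, we join $z$ to the
tuple $z'$ obtained by adding $\delta_k(v(z))$ to $z_k$. Then
$v(z')=\iota_kv(z)$, and $\Gamma$ is a simple regular graph of degree
$|K|\ge t/3$.

For fixed $\chi$, consider the functions
\[
z\mapsto\chi_1(z_1)\cdots\chi_t(z_t)\,\varphi(v(z)),
\quad\varphi\in\mathbb R^V .
\]
Since $\chi_k(\delta_k(v))=D_k(v)D_k(\iota_kv)$, the adjacency operator
of $\Gamma$ acts on them by $\varphi\mapsto S_\chi\varphi$. As $\chi$
varies, they span all real functions on $\Gamma$, because they include
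the restrictions of all characters of $Z_1\times\cdots\times Z_t$.
Hence $\Gamma$ has no eigenvalue below $-\lambda$, and an independent
set contains at most a fraction $3\lambda/t$ of its vertices.

To pass from $\Gamma$ to $R$, choose a uniformly random odd-weight word
${\bf r}_k$ in each block $k\ge1$, independently. Given $z$, let
${\bf x}_k$ be obtained from ${\bf r}_k$ by changing the coordinate
with index $z_k+\sigma_k({\bf r}_k)$. Then $\sigma_k({\bf x}_k)=z_k$,
and $z\mapsto({\bf y},{\bf x})$ maps adjacent vertices of $\Gamma$ to
words of $R$ at distance $2$. So the preimage of an independent set
$I\subseteq R$ is independent in $\Gamma$.

Every even-weight word ${\bf x}_k$ with $\sigma_k({\bf x}_k)=z_k$
arises from exactly $u$ words ${\bf r}_k$, namely its neighbors. Thus
the image of a uniformly random vertex is uniformly distributed on $R$,
and the preimage of $I$ has expected density $|I|/|R|$. The claim
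follows.
\end{IEEEproof}

We now choose all the maps $f_k$, $\eta_k$, and $\zeta$ independently
and uniformly at random, the $f_k$ among the two-to-one maps. In
particular, $\iota_1,\ldots,\iota_t$ are independent uniformly random
perfect matchings. We assume that $m$, and thereby $t$, is sufficiently
large.

\begin{lemma}
\label{lem:sparse}
With probability\/ $1-O(1/t)$, the following holds for every\/
$Y\subseteq V$ with\/ $|Y|\le N/t^2$ and every unit vector\/
$\varphi\in\mathbb R^V$: the sum of\/ $2|\varphi(v)\varphi(v')|$ over
the edges\/ $vv'$ of\/ $G$ within\/ $Y$ is at most\/ $6\sqrt t$.
\end{lemma}

\begin{IEEEproof}
Let $1\le s\le N/t^2$. An $s$-set contains at most $ts^2/2$ possible
colored edges, and any $3s$ of these are all present with probability
at most $(2/N)^{3s}$. The probability that some $s$-set spans at least
$3s$ edges is therefore at most
\[
\Big(\frac{eN}{s}\Big)^{s}\Big(\frac{ets}{6}\Big)^{3s}
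\Big(\frac2N\Big)^{3s}
\le\Big(\frac{et^3s^2}{N^2}\Big)^s\le\Big(\frac et\Big)^s .
\]
The sum over $s$ is $O(1/t)$.

If there is no such set, then every nonempty subset of $Y$ induces a
multigraph with a vertex of degree at most $5$. So $Y$ can be ordered
so that each vertex has at most $5$ edges to later vertices. For an
edge from $v$ to a later vertex $v'$, use
\[
2|\varphi(v)\varphi(v')|\le\sqrt t\,\varphi(v)^2+\varphi(v')^2/\sqrt t .
\]
As all degrees are at most $t$, the total is at most
$5\sqrt t+\sqrt t$.
\end{IEEEproof}

The signs in $S_\chi$ depend on the maps $f_k$, which also define the
matchings, so signs and matchings are not independent. The point of the
next proof is that, for fixed $\chi$, the signs reveal at most $t$ of
the $2t$ bits of $f_k(v)$, which leaves enough randomness in the
matchings. The separate treatment of large and small entries of a
vector follows Kahn and Szemer\'edi \cite{FKS89}, and the passage from
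sign vectors to real vectors follows Bilu and Linial \cite{BL06}.

\begin{lemma}
\label{lem:eigen}
There is a number\/ $\lambda=O(\sqrt t\,(\ln t)^{5/2})$, depending only
on\/ $t$, such that with probability\/ $1-O(1/t)$ no matrix\/ $S_\chi$
has an eigenvalue below\/ $-\lambda$.
\end{lemma}

\begin{IEEEproof}
We first remove the dependence on the matrices $H_v$. For fixed $f$,
Lemma~\ref{lem:matrices} gives
\[
H_v{\bf y}+p_h(v)=(b,\,q_h(v)+\beta(v),\,\gamma(v)),
\]
where $b$ is constant and $\beta(v)_k=\beta(\iota_kv)_k$, so that
$\beta(v)_k$ is a function of $f_k(v)$. Adding $\beta$ to $\eta$ and
$\gamma$ to $\zeta$ does not change their joint distribution given $f$.
Omitting $b$ multiplies each $D_k$ by $\pm1$ and does not change
$S_\chi$. We may therefore assume that
\begin{equation}
\label{eq:F}
F(v)=(v,\,f(v),\,\eta(v)+q_h(v),\,\zeta(v)).
\end{equation}

Now fix $\chi$. The group $V\times U$ is the direct product of
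$V\times\F_2^w$ and the $t$ factors selected by $\pi_1,\ldots,\pi_t$.
Let $\chi_{lk}$ be the restriction of $\chi_l$ to the $k$th of these
factors, and for $k\in K$ define
\[
\kappa_k(v)=\big(\chi_{lk}(\pi_kg(v))\big)_{1\le l\le t}\in\{\pm1\}^t .
\]
We condition on $\zeta$, on $f_k$ and $\eta_k$ for $k\notin K$, and on
the maps $\kappa_k$ for $k\in K$. By (\ref{eq:F}) and (Q1), this
determines all the matrices $D_l$.

The matchings $\iota_k$, $k\in K$, remain independent, since $\kappa_k$
depends only on $f_k$ and $\eta_k$. Every edge of color $k$ lies within
a level set of $\kappa_k$. Moreover, $\iota_k$ is uniformly distributed
among the perfect matchings with this property. Indeed, the
distribution of the map $\pi_kg$ is invariant under permutations of
$V$, and the permutations that preserve $\kappa_k$ act transitively on
these matchings.

Let $\overline S_\chi$ be the conditional expectation of $S_\chi$. On a
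level set of $\kappa_k$ of size $s\ge2$, the expectation of $P_k$ has
zero diagonal and all other entries equal to $1/(s-1)$, so its
eigenvalues are at least $-2/s$. Conjugation by $D_k$ does not change
them, and there are at most $2^t$ level sets. Consequently, if all
entries of $\varphi'\in\mathbb R^V$ have absolute value at most
$t^2/\sqrt N$, then
\begin{equation}
\label{eq:mean}
\varphi'^{\,T}\overline S_\chi\varphi'\ge-t\cdot2^t\cdot\frac{2t^4}{N}
=-\frac{t^5}{2^t}\ge-1 .
\end{equation}

Put $\Lambda=40\sqrt{t\ln t}$. We claim that with probability
$1-O(1/t)$,
\begin{equation}
\label{eq:disc}
|\psi^T(S_\chi-\overline S_\chi)\psi'|\le\Lambda\sqrt{ss'}
\end{equation}
for all $\chi$, all integers $s,s'$ between $N/t^4$ and $N$, and all
$\psi,\psi'\in\{0,\pm1\}^V$ with at most $s$ and $s'$ nonzero entries,
respectively.

By symmetry, let $s\le s'$. Fix $\chi$, $\psi$, and $\psi'$, and
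condition as above. Reveal the values $\iota_kv$ with $k\in K$ and
$\psi(v)\ne0$ one at a time. After at most $ts$ steps,
\[
\psi^TS_\chi\psi'=\sum_{k\in K}\sum_{v}
\psi(v)D_k(v)D_k(\iota_kv)\psi'(\iota_kv)
\]
is known. If $v'$ and $v''$ are two possible outcomes of a step, then
conjugating $\iota_k$ by the transposition of $v'$ and $v''$ is a
bijection between the corresponding sets of completions. It changes
$\iota_k$ at no more than four vertices, and hence the sum by at most
$8$. The conditional expectations of the sum thus form a martingale
with differences at most $8$ in absolute value. By Azuma's inequality
\cite[Chapter~7]{AS16}, inequality (\ref{eq:disc}) fails with
probability at most
\[
2\exp\Big(-\frac{\Lambda^2ss'}{2\cdot8^2\cdot ts}\Big)=2t^{-12.5s'} .
\]

For given $s\le s'$, the number of pairs $(\psi,\psi')$ is at most
$(2eN/s')^{2s'}\le t^{10s'}$. There are at most $N^2$ pairs $(s,s')$,
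and there are $(Nu)^t=2^{O(t^3)}$ tuples $\chi$. The total probability
of failure is at most $2^{O(t^3)}t^{-2N/t^4}$. As $N=2^{2t+1}$, the
claim follows.

Assume from now on that (\ref{eq:disc}) and the conclusion of
Lemma~\ref{lem:sparse} hold. Take any $\chi$ and any unit vector
$\varphi$. Let $\varphi'$ be obtained from $\varphi$ by replacing with
$0$ the entries of absolute value greater than $T=t^2/\sqrt N$. Then
$\varphi'=\int_0^T\psi_\theta\,d\theta$, where $\psi_\theta(v)$ is the
sign of $\varphi'(v)$ if $|\varphi'(v)|>\theta$ and is $0$ otherwise.
The vector $\psi_\theta$ has at most
$s_\theta=\lceil\min(N,\theta^{-2})\rceil$ nonzero entries, and
$N/t^4\le s_\theta\le N$. Furthermore,
\begin{align*}
\int_0^T\sqrt{s_\theta}\,d\theta
&\le\sqrt2\int_0^T\min(\sqrt N,1/\theta)\,d\theta\\
&=\sqrt2\,(1+2\ln t).
\end{align*}
Integrating (\ref{eq:disc}) in both variables and using
(\ref{eq:mean}), we get
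\[
\varphi'^{\,T}S_\chi\varphi'\ge-1-2\Lambda(1+2\ln t)^2 .
\]

Finally, $|\varphi^TS_\chi\varphi-\varphi'^{\,T}S_\chi\varphi'|$ is at
most the sum of $2|\varphi(v)\varphi(v')|$ over the edges $vv'$ of $G$
that have an end $v$ with $|\varphi(v)|>T$. The set
$Y=\{v:|\varphi(v)|>t/\sqrt N\}$ has at most $N/t^2$ elements, so the
edges within $Y$ contribute at most $6\sqrt t$. For each of the other
edges we have $|\varphi(v')|\le|\varphi(v)|/t$, so these contribute at
most $\sum_vt\cdot2\varphi(v)^2/t=2$. The lemma follows with
$\lambda=3+6\sqrt t+2\Lambda(1+2\ln t)^2$.
\end{IEEEproof}

\section{Lengthening the Constructed Codes}
\label{sect:lengthen}

The preceding results combine to give the main theorem.

\begin{theorem}
\label{thm:main}
There is a constant\/ $c_0$ such that, with
\[
\varepsilon_m=c_0\,m^{-1/4}(\ln m)^{5/2},
\]
the following holds. For\/ $i\in\{2,3\}$ and\/ $m\ge4$, there is a\/
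$(2^m-1-i,M=2^{2^m-m-1-i},3)$ code\/ $C$ with\/
$\alpha(C)\le\varepsilon_mM$, and hence with
\[
L_\ell(C)\le(2^\ell-\ell+\ell\varepsilon_m)M,\quad1\le\ell\le i .
\]
On the other hand, every code\/ $C$ with these parameters satisfies\/
$L_\ell(C)\ge(2^\ell-\ell-3\cdot2^{-m})M$ for\/ $1\le\ell\le i$.
\end{theorem}

\begin{IEEEproof}
Since $\alpha(C)\le3M$ always holds, any finite set of values of $m$ is
covered by the choice of $c_0$. So let $m$ be large, let $\widehat C$
be the random code of Section~\ref{sect:prop}, and let $C$ be obtained
by deleting its last coordinate.

By Theorem~\ref{thm:code}, $C$ is an $(n,M,3)$ code, and the $iM$ holes
of $\widehat C$ are partitioned into the sets $R_{{\bf y},h}+\hat\mu$.
By Lemmas~\ref{lem:ratio} and~\ref{lem:eigen}, a largest independent
subset of any one of these sets has expected density at most
$3\lambda/t+O(1/t)$. Summing over the sets, we find that the
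expectation of $\alpha(C)$ is $O(t^{-1/2}(\ln t)^{5/2})M$. As
$t=\Theta(\sqrt m)$, some outcome satisfies
$\alpha(C)\le\varepsilon_mM$. The bounds on $L_\ell$ now follow from
Theorem~\ref{thm:layers}.
\end{IEEEproof}

This proves (\ref{eq:new}). A perfect code of length $2^m-1$ has $2^iM$
codewords, so the case $\ell=i$ gives the fraction $1/2$ for length
$2^m-3$ and the fraction $5/8$ for length $2^m-4$. The case $\ell=1$,
$i=3$ shows in particular that, for all large $m$, some optimal code of
length $2^m-4$ has no optimal lengthening even to length $2^m-3$.

The theorem is asymptotic: the constant $c_0$ is large, and nothing new
is obtained for small $m$. We do not know the true rate at which the
minimum of $\alpha(C)/M$ tends to $0$. The minimum is at least $i/2^m$,
as the $2^m$ cosets of a shortened Hamming code divide the holes into
independent sets.

The conflict graphs in \cite{KOP11} are shown not to be $i$-colorable.
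Also, Krotov and Potapov \cite{KP04} constructed \emph{twofold perfect
codes}, that is, sets meeting every ball of radius $1$ in exactly two
words, that are not unions of two one-error-correcting codes. In both
settings, no bounded number of parts suffices.

\begin{corollary}
For\/ $m\ge4$, there are optimal one-error-correcting codes of lengths\/
$2^m-4$ and\/ $2^m-3$ whose conflict graphs have chromatic number at
least\/ $2/\varepsilon_m$. There is also a twofold perfect code of
length\/ $2^m-1$ that is not a union of fewer than\/ $2/\varepsilon_m$
one-error-correcting codes.
\end{corollary}

\begin{IEEEproof}
The chromatic number is at least $iM/\alpha(C)$. By
\cite[Section~4]{K10}, for every optimal code of length $2^m-3$ there
is a twofold perfect code that contains ${\bf x}01$ for all holes
${\bf x}$. Covering it with one-error-correcting codes gives a proper
coloring of the conflict graph.
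\end{IEEEproof}

\begin{corollary}
For\/ $i\in\{2,3\}$ and\/ $m\ge4$, there is a\/ $(2^m-i,M,4)$ code all
of whose lengthenings to length\/ $2^m-i+\ell$, $1\le\ell\le i$, with
minimum distance\/ $4$ have at most\/
$(2^\ell-\ell+\ell\varepsilon_m)M$ codewords.
\end{corollary}

\begin{IEEEproof}
Append a parity bit to the code $C$ of Theorem~\ref{thm:main}. Deleting
this coordinate from a lengthening with minimum distance $4$ gives a
one-error-correcting lengthening of $C$ of the same size.
\end{IEEEproof}

\begin{thebibliography}{19}

\bibitem{ACKM19}
N. Agarwal, K. Chandrasekaran, A. Kolla, and V. Madan, ``On the
expansion of group-based lifts,'' \emph{SIAM J. Discrete Math.},
vol.~33, pp.~1338--1373, 2019.

\bibitem{AS16}
N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed.
Hoboken, NJ: Wiley, 2016.

\bibitem{BB77}
M. R. Best and A. E. Brouwer, ``The triply shortened binary Hamming
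code is optimal,'' \emph{Discrete Math.}, vol.~17, pp.~235--245, 1977.

\bibitem{BL06}
Y. Bilu and N. Linial, ``Lifts, discrepancy and nearly optimal spectral
gap,'' \emph{Combinatorica}, vol.~26, pp.~495--519, 2006.

\bibitem{B99}
T. Blackmore, ``Every binary $(2^m-2,2^{2^m-2-m},3)$ code can be
lengthened to form a perfect code of length $2^m-1$,'' \emph{IEEE
Trans.\ Inf.\ Theory}, vol.~45, pp.~698--700, 1999.

\bibitem{EV98}
T. Etzion and A. Vardy, ``On perfect codes and tilings: Problems and
solutions,'' \emph{SIAM J. Discrete Math.}, vol.~11, pp.~205--223, 1998.

\bibitem{FKS89}
J. Friedman, J. Kahn, and E. Szemer\'edi, ``On the second eigenvalue in
random regular graphs,'' in \emph{Proc.\ 21st ACM Symp.\ Theory of
Computing}, 1989, pp.~587--598.

\bibitem{GJ73}
J. E. Graver and W. B. Jurkat, ``The module structure of integral
designs,'' \emph{J. Combin.\ Theory Ser.\ A}, vol.~15, pp.~75--90, 1973.

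\bibitem{H21}
W. H. Haemers, ``Hoffman's ratio bound,'' \emph{Linear Algebra Appl.},
vol.~617, pp.~215--219, 2021.

\bibitem{HS09}
O. Heden and F. I. Solov'eva, ``Partitions of $F^n$ into non-parallel
Hamming codes,'' \emph{Adv.\ Math.\ Commun.}, vol.~3, pp.~385--397,
2009.

\bibitem{K10}
D. S. Krotov, ``On the binary codes with parameters of doubly-shortened
1-perfect codes,'' \emph{Des.\ Codes Cryptogr.}, vol.~57, pp.~181--194,
2010. Section numbers refer to arXiv:0907.0002.

\bibitem{K12}
D. S. Krotov, ``On the binary codes with parameters of triply-shortened
1-perfect codes,'' \emph{Des.\ Codes Cryptogr.}, vol.~64, pp.~275--283,
2012.

\bibitem{K14}
D. S. Krotov, ``A partition of the hypercube into maximally nonparallel
Hamming codes,'' \emph{J. Combin.\ Des.}, vol.~22, pp.~179--187, 2014.

\bibitem{KOP11}
D. S. Krotov, P. R. J. \"Osterg{\aa}rd, and O. Pottonen, ``On optimal
binary one-error-correcting codes of lengths $2^m-4$ and $2^m-3$,''
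\emph{IEEE Trans.\ Inf.\ Theory}, vol.~57, pp.~6771--6779, 2011.

\bibitem{KP04}
D. S. Krotov and V. N. Potapov, ``On multifold MDS and perfect codes
that are not splittable into onefold codes,'' \emph{Probl.\ Inf.\
Transm.}, vol.~40, pp.~5--12, 2004.

\bibitem{OP11}
P. R. J. \"Osterg{\aa}rd and O. Pottonen, ``Two optimal
one-error-correcting codes of length 13 that are not doubly shortened
perfect codes,'' \emph{Des.\ Codes Cryptogr.}, vol.~59, pp.~281--285,
2011.

\bibitem{P84}
K. T. Phelps, ``A general product construction for error correcting
codes,'' \emph{SIAM J. Algebraic Discrete Methods}, vol.~5,
pp.~224--228, 1984.

\bibitem{SWK22}
M. Shi, R. Wu, and D. S. Krotov, ``On $q$-ary shortened-1-perfect-like
codes,'' \emph{IEEE Trans.\ Inf.\ Theory}, vol.~68, pp.~7100--7106,
2022.

\bibitem{W73}
R. M. Wilson, ``The necessary conditions for $t$-designs are sufficient
for something,'' \emph{Utilitas Math.}, vol.~4, pp.~207--215, 1973.

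\end{thebibliography}

\end{document}
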